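\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathsf G}
\newcommand{\X}{\mathbf X}
\newcommand{\bS}{\mathbf S}
\newcommand{\bD}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Five skew lines and $6$-dimensional spaces of matrices]
{Five skew lines and $6$-dimensional subspaces of $4\times 4$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $6$-dimensional space $R$ of $4\times4$ matrices determines a closed
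subscheme $\X_R$ of the Grassmannian of lines in $\PP^3$. Chirvasitu, Smith
and Vancliff proved that the components of $\X_R$ have dimension at least one,
that the one-dimensional $\X_R$ form a flat family, and that, in
characteristic other than two, these curves have Pl\"ucker degree $20$. We
give a short proof that works in every characteristic and uses neither
computer algebra nor intersection theory. Its main point is that five general
lines in $\PP^3$ give rise to an $R$ for which $\X_R$ consists of the lines
meeting at least three of the five. This is a union of $\binom53=10$ conics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This note gives a new proof of the main theorem of \cite{CSV}. Here is an
informal statement; the scheme structures are specified in \S\ref{prelim}.

\begin{theorem}[Informal version of Theorem~\ref{thm.main}]
Let $V$ be a $4$-dimensional vector space over an algebraically closed field.
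For a $6$-dimensional subspace $R\subseteq V\otimes V$, let $\X_R$ be the
scheme of $2$-dimensional subspaces $Q\subseteq V$ for which $Q\otimes V$
contains a nonzero element of $R$. No component of $\X_R$ is a point. Those
$\X_R$ that are curves vary in a flat family and have degree $20$ in the
Pl\"ucker $\PP^5$.
\end{theorem}

\subsection{Line schemes}
When $TV/(R)$ is a sufficiently good non-commutative analogue of the polynomial
ring in four variables, $\X_R$ parametrizes its line modules. This is due to
Shelton and Vancliff, who obtained the dimension bound for such algebras
\cite{SV1} and gave determinantal equations for the line scheme \cite{SV2}.
Chandler and Vancliff \cite{CV} solved those equations for one family of
algebras and found curves of degree $20$.

\subsection{The earlier proof}
The proof in \cite{CSV} has two parts. The first deduces flatness from
Hochster's theorem that Schubert varieties are Cohen--Macaulay, by way of an
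auxiliary flat family of Schubert varieties. The second finds the degree of one
fiber, taken from \cite{CV}. That fiber is given by $46$ polynomials, and a
hyperplane section of it is measured by Gr\"obner basis calculations in six
cases. The second part is where characteristic two is excluded.

\subsection{The present proof}
We keep the plan of \cite{CSV}: prove flatness from the Cohen--Macaulay
property, then examine one fiber. The first step becomes a few lines once
$\X_R$ is described by the maximal minors of an $8\times6$ matrix.

The new ingredient is the fiber. Since the family contains every $R$ for which
$\X_R$ is a curve, there is no need to choose the relations of a good algebra.
We take five general lines $\PP(L_1),\dots,\PP(L_5)$ in $\PP(V)$ and put
\[
R\;=\;\ker\big(L_1\oplus\cdots\oplus L_5\xrightarrow{\ \mathrm{sum}\ }V\big).
\]
A point $Q$ of $\X_R$ is then a $2$-plane containing a nontrivial linear
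relation among vectors of the $L_i$. Vectors from two different $L_i$ are
independent, while any three vectors of $Q$ are dependent. So $Q\in\X_R$ exactly
when $\PP(Q)$ meets three of the five lines. The transversals to three skew
lines form a conic, and thus
\[
20\;=\;2\cdot\binom53 .
\]

\subsection{}
The theorem and the textbook facts we rely on are stated in \S\ref{prelim}.
In \S\ref{proof} the theorem is reduced to a single example, which is supplied
in \S\ref{example}. Other approaches to the degree are discussed in
\S\ref{remarks}. No result of \cite{CSV,CV,SV1,SV2} is used.

\section{Preliminaries}\label{prelim}

Let $\Bbbk$ be an algebraically closed field of arbitrary characteristic, and
let $V$ be a $\Bbbk$-vector space of dimension $4$. We write $\G(d,E)$ for the
Grassmannian of $d$-dimensional subspaces of $E$, and abbreviate
\[
G=\G(2,V),\qquad B=\G(6,V\otimes V).
\]
The Pl\"ucker embedding realizes $G$ as an irreducible quadric in
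$\PP(\wedge^2V)=\PP^5$.

\subsection{}
The definitions are those of \cite{CSV}. Give the closed sets
\[
\bS=\{(R,W)\mid R\cap W\neq0\}\subseteq B\times\G(8,V\otimes V),\qquad
\bS_R=\{W\mid R\cap W\neq0\}\subseteq\G(8,V\otimes V)
\]
their reduced structures. Embed $G$ in $\G(8,V\otimes V)$ by
$Q\mapsto Q\otimes V$, and form the scheme-theoretic intersections
\[
\X=\bS\cap(B\times G),\qquad \X_R=\bS_R\cap G .
\]
Let $U=\{R\in B\mid\dim\X_R=1\}$.

\begin{theorem}\label{thm.main}
With this notation:
\begin{enumerate}
\item every $\X_R$ is nonempty, and all of its irreducible components have
dimension at least $1$;
\item $U$ is open and dense in $B$, and $\X\to B$ is flat over $U$, with fibers
$\X_R$;
\item for every $R\in U$, the curve $\X_R\subseteq\PP^5$ has degree $20$.
\end{enumerate}
\end{theorem}

\subsection{}\label{facts}
We use three standard facts. In the first two, $M$ is an $8\times6$ matrix over
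a ring $P$, and $I$ is the ideal generated by its $6\times6$ minors.
\begin{enumerate}
\item[(F1)] If $P$ is a regular local ring and $I\neq P$, then $I$ has height at
most $3$, and when the height is $3$ the ring $P/I$ is Cohen--Macaulay
(\cite{EN}; \cite[Thms.~2.1 and 2.7]{BV}).
\item[(F2)] If $P$ is a polynomial ring over $\Bbbk$ and the entries of $M$ are
$48$ of its variables, then $I$ is prime \cite[Thm.~2.11]{BV}.
\item[(F3)] A local homomorphism $(T,\mathfrak n)\to A$ of noetherian local
rings satisfies $\dim A\le\dim T+\dim A/\mathfrak nA$. If equality holds, $T$ is
regular and $A$ is Cohen--Macaulay, then $A$ is flat over $T$
\cite[Thms.~15.1 and 23.1]{Mat}.
\end{enumerate}

\section{The proof of Theorem~\ref{thm.main}}\label{proof}

Let $\cR$, $\cQ$ and $\cW$ be the tautological subbundles on $B$, $G$ and
$\G(8,V\otimes V)$. On $B\times G$ there is a natural map
\[
\mu\colon\ \cR\longrightarrow (V/\cQ)\otimes V
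\]
from a bundle of rank $6$ to a bundle of rank $8$.

\begin{lemma}\label{lem.minors}
The scheme $\X$ is defined by the $6\times6$ minors of $\mu$, and its fiber over
$R$ is $\X_R$.
\end{lemma}

\begin{proof}
Let $\bD\subseteq B\times\G(8,V\otimes V)$ be defined by the $6\times6$ minors
of $\cR\to(V\otimes V)/\cW$. This map restricts to $\mu$ on $B\times G$, and
$\bD=\bS$ as sets. So it is enough to show that $\bD$ and its fibers over closed
points of $B$ are reduced.

Given $(R,W)$, choose a basis of $V\otimes V$ whose first six vectors span $R$
and whose last eight span a complement to $W$. Then $(R,W)$ lies in the affine
chart of pairs
\[
\Big(\operatorname{im}\begin{pmatrix}I_6\\ Y\end{pmatrix},\
\ker\begin{pmatrix}Z&Z'&I_8\end{pmatrix}\Big),
\]
where $Y$, $Z$, $Z'$ have sizes $10\times6$, $8\times6$, $8\times2$. On this
chart the map has matrix $Z+(Z'\ \,I_8)Y$, whose entries can replace those of
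$Z$ as coordinates. The same is true when $Y$ is held fixed. Now apply (F2).
\end{proof}

Let $U'$ be the set of $R\in B$ with $\dim\X_R\le1$; for the moment $\X_R$ is
allowed to be empty. Thus $R\in U'$ if and only if $\X_R$ misses some linear
subspace $\PP^3\subseteq\PP^5$. As $G$ is projective, missing a given $\PP^3$ is
an open condition on $R$. Hence $U'$ is open.

\begin{proposition}\label{prop.flat}
Every irreducible component of every $\X_R$ has dimension at least $1$, and
$\X\to B$ is flat over $U'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem.minors} and (F1), each component of $\X_R$ has codimension at
most $3$ in the smooth fourfold $G$. This is the first claim.

Let $x=(R,Q)$ be a closed point of $\X$ with $R\in U'$, and put $b=\dim B$. The
ring $A=\cO_{\X,x}$ is the quotient of a regular local ring of dimension $b+4$
by the ideal $I$ of maximal minors of $\mu$. By (F1) and (F3),
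\[
b+1\;\le\;\dim A\;\le\;b+\dim\cO_{\X_R,Q}\;\le\;b+1 .
\]
So equality holds throughout. Therefore $I$ has height $3$, the ring $A$ is
Cohen--Macaulay by (F1), and $A$ is flat over $\cO_{B,R}$ by (F3).
\end{proof}

\begin{corollary}\label{cor.reduction}
Theorem~\ref{thm.main} holds if some $\X_R$ is a curve of degree $20$.
\end{corollary}

\begin{proof}
In that case $U'$ is a nonempty open subset of the irreducible variety $B$. The
Hilbert polynomial is constant in a flat projective family over an integral base
\cite[Thm.~III.9.9]{Har}, so $\X_R$ is a curve of degree $20$ for every
$R\in U'$. In particular no $\X_R$ is empty, and $U'=U$. The remaining
assertions are Lemma~\ref{lem.minors} and Proposition~\ref{prop.flat}.
\end{proof}

\section{An example with ten conics}\label{example}

We say that two points of $G$ \emph{meet} if the corresponding subspaces of $V$
have nonzero intersection, and that they are \emph{skew} otherwise.

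\subsection{Five lines}
For $L_i\in G$, let $\ell_i$ be a generator of $\wedge^2L_i$, and let $f_i$ be
the linear form $q\mapsto\ell_i\wedge q\in\wedge^4V\cong\Bbbk$ on $\wedge^2V$. A
point of $G$ meets $L_i$ exactly when $f_i$ vanishes there.

Choose $L_1,\dots,L_5$ pairwise skew, with $\ell_1,\dots,\ell_5$ linearly
independent. They can be chosen one at a time, since at each step we need only
avoid finitely many hyperplanes in $\PP^5$, and these do not cover $G$. The
wedge pairing on $\wedge^2V$ is perfect, so $f_1,\dots,f_5$ are linearly
independent too.

For each $3$-element set $J\subseteq\{1,\dots,5\}$, let $C_J$ be the
scheme-theoretic intersection of $G$ with the plane
$\Pi_J=\{f_j=0\text{ for all }j\in J\}$. Its points are the transversals to the
three lines indexed by $J$.

\begin{lemma}\label{lem.conics}
The $C_J$ are ten distinct smooth conics.
\end{lemma}

\begin{proof}
Say $J=\{1,2,3\}$. Since $V=L_1\oplus L_2$ and $L_3$ is skew to both summands,
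$V$ has a basis for which
\[
L_1=\langle x_1,x_2\rangle,\qquad L_2=\langle x_3,x_4\rangle,\qquad
L_3=\langle x_1+x_3,\,x_2+x_4\rangle .
\]
In the associated Pl\"ucker coordinates, $G$ has equation
$N_{12}N_{34}-N_{13}N_{24}+N_{14}N_{23}=0$, and $\Pi_J$ is given by
$N_{12}=N_{34}=0$, $N_{14}=N_{23}$. So $C_J$ is the smooth conic
$N_{13}N_{24}=N_{14}^2$. Each conic spans its plane, and the ten planes are
distinct because the $f_i$ are independent.
\end{proof}

\subsection{The subspace $R$}
Fix a basis $y_1,\dots,y_4$ of $V$. Write a tensor as
$\sum_{i=1}^4v_i\otimes y_i$ and set $v_5=-(v_1+\dots+v_4)$. This identifies
\[
V\otimes V\;=\;\{(v_1,\dots,v_5)\in V^5\mid v_1+\dots+v_5=0\},
\]
and $Q\otimes V$ becomes the set of such tuples with all entries in $Q$. Define
\[
R\;=\;\{(v_1,\dots,v_5)\in V\otimes V\mid v_i\in L_i\text{ for all }i\}.
\]
The sum map $L_1\oplus\dots\oplus L_5\to V$ is onto, so $\dim R=10-4=6$.
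Because the $L_i$ are pairwise skew,
\begin{equation}\label{eq.three}
\text{every nonzero element of $R$ has at least three nonzero entries.}
\end{equation}

\begin{proposition}\label{prop.example}
As a set, $\X_R$ is the union of the ten conics $C_J$, and it is reduced at each
point that lies on only one of them. Hence $\X_R$ is a curve of degree $20$.
\end{proposition}

\begin{proof}
If $Q\in\X_R$, then $Q$ meets at least three of the $L_i$ by \eqref{eq.three}.
Conversely, suppose $Q$ contains nonzero vectors from three of the $L_i$. As
$\dim Q=2$, these vectors satisfy a nontrivial linear relation, and the terms of
that relation form a nonzero element of $R\cap(Q\otimes V)$. This proves the
first claim.

Now let $Q$ lie on $C=C_{\{1,2,3\}}$, say, and on no other $C_J$. Then $Q$ is
skew to $L_4$ and $L_5$, and $Q\cap L_i=\Bbbk w_i$ for $i=1,2,3$, with the $w_i$
pairwise independent. There is just one relation among $w_1,w_2,w_3$ up to
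scale, so $R\cap(Q\otimes V)$ has dimension $1$. That is, $\mu$ has rank $5$ at
$(R,Q)$.

Let $(A,\fm)$ be the local ring of $\X_R$ at $Q$, and let
$\cQ_A\subseteq V\otimes A$ be the tautological submodule. Over $A$, the matrix
of $\mu$ has an invertible $5\times5$ minor, and its $6\times6$ minors vanish by
Lemma~\ref{lem.minors}. By Cramer's rule it kills some
$(v_1,\dots,v_5)\in R\otimes A$ that is nonzero modulo $\fm$. Thus
\[
v_i\in(L_i\otimes A)\cap\cQ_A\qquad\text{for all }i.
\]
Modulo $\fm$, the entries $v_4$ and $v_5$ vanish, so by \eqref{eq.three} the
entries $v_1,v_2,v_3$ do not. For $i\le3$, therefore, $v_i$ belongs both to a
basis of $L_i\otimes A$ and to a basis of $\cQ_A$, which gives
$\ell_i\wedge(\wedge^2\cQ_A)=0$. In other words, the equations $f_1,f_2,f_3$ of
$C$ vanish in $A$. So $A$ is a quotient of the discrete valuation ring
$\cO_{C,Q}$. Since $\dim A=1$, we get $A=\cO_{C,Q}$.

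Distinct smooth conics have finitely many common points. Hence the map
$\cO_{\X_R}\to\bigoplus_J\cO_{C_J}$ is an isomorphism away from a finite set,
and the Hilbert polynomial of $\X_R$ differs from $10(2t+1)$ by a constant.
\end{proof}

Proposition~\ref{prop.example} and Corollary~\ref{cor.reduction} together prove
Theorem~\ref{thm.main}.

\section{Remarks}\label{remarks}

Nothing in this section is needed for the proof.

\subsection{Chern classes}
The degree can also be extracted from Lemma~\ref{lem.minors} by the
Thom--Porteous formula \cite[Thm.~14.4]{Ful}. When $\X_R$ is a curve, its class
is $c_3\big((V/\cQ)^{\oplus4}\big)=4\sigma_1^3+12\sigma_1\sigma_2$, and Schubert
calculus gives the degree $4\cdot2+12\cdot1=20$. This is a routine use of a
general theorem, and we claim no credit for it. It delegates the count to the
theory of Chern classes and degeneracy cycles, and part (2) of the theorem still
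needs an argument such as Proposition~\ref{prop.flat}. In \S\ref{example} the
count is done by linear algebra alone.

\subsection{Matrices of rank two}
The variety of $4\times4$ matrices of rank at most $2$ has degree $20$ in
$\PP^{15}$, and \cite[Thm.~3.3]{CV} uses this fact together with an explicit
list of components. It concerns the curve of such matrices in $\PP(R)$, whose
hyperplane bundle is not a priori the Pl\"ucker one, so it does not by itself
give part (3).

\subsection{Sources}
Counting by specialization is Schubert's principle of conservation of number,
and Lemma~\ref{lem.conics} is the classical description of a regulus. The ten
planes $\Pi_J$ form a star configuration in the sense of \cite{GHM}. We have not
found the subspace $R$ of \S\ref{example}, or its use for this theorem, in the
literature.

\end{document}
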